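# A chain-rule proof of the spinorial representation theorem for submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayard, Lawn and Roth proved that isometric immersions of a simply connected manifold into $\mathbb R^n$, in any dimension and codimension, correspond to $\mathrm{Spin}(n)$-valued solutions of a Killing-type equation. They recover the immersion by a Weierstrass formula. We give a short proof of the full theorem. The Weierstrass formula applies the double covering $\mathrm{Spin}(n)\to\mathrm{SO}(n)$ in each fibre. By the chain rule, the Killing equation upstairs is equivalent to the Gauss–Weingarten formulas downstairs. One direction of the theorem then follows by integrating a closed form, and the other by lifting through a covering. The same lemma gives the spherical and hyperbolic versions.

## 1. The theorem

### The spin group

Let $Cl_n$ be the real Clifford algebra of $\mathbb R^n$, with $vw+wv=-2\langle v,w\rangle$. Let $\tau$ be the anti-automorphism that reverses products of vectors. We use only the following textbook facts about the spin group [LM, Ch. I, §§2 and 6].

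**(S)** The formula $\lambda(g)v=gvg^{-1}$ defines a two-sheeted covering homomorphism $\lambda:\mathrm{Spin}(n)\to\mathrm{SO}(n)$ with kernel $\{\pm1\}$. In particular its differential, $\lambda_*(\theta)v=\theta v-v\theta$, is injective. The Lie algebra $\mathfrak{spin}(n)\subset Cl_n$ is spanned by the products of two orthogonal vectors. Finally, $\tau(g)=g^{-1}$ for $g\in\mathrm{Spin}(n)$.

### The data

Let $M$ be a connected Riemannian manifold of dimension $p$. Let $E\to M$ be a vector bundle of rank $q$ with a metric and a compatible connection, and put $n=p+q$. Let $B:TM\times TM\to E$ be symmetric and bilinear. We give $V=TM\oplus E$ the direct sum connection $\nabla$, and write $\partial_X$ for the ordinary derivative of a vector-valued function.

Assume that $TM$ and $E$ are oriented and have given spin structures $\tilde Q_M$ and $\tilde Q_E$. Put
$$
\tilde Q=\tilde Q_M\times_M\tilde Q_E,\qquad
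\Sigma=\tilde Q\times_\rho Cl_n,\qquad
U\Sigma=\tilde Q\times_\rho \mathrm{Spin}(n)\subset\Sigma,
$$
where $\rho$ is left multiplication through the natural map $\mathrm{Spin}(p)\times\mathrm{Spin}(q)\to\mathrm{Spin}(n)$.

A local section of $\tilde Q$ is called a *spin frame*. It identifies the fibres of $V$, $\Sigma$ and $U\Sigma$ with $\mathbb R^n$, $Cl_n$ and $\mathrm{Spin}(n)$. In a spin frame, Clifford multiplication is the product of $Cl_n$, and the $Cl_n$-valued pairing on $\Sigma$ is $\langle\langle\psi,\psi'\rangle\rangle=\tau(\psi')\psi$. Both are independent of the frame.

The spin connection is by definition the lift of the connection on $V$. That is, in each spin frame there is a $\mathfrak{spin}(n)$-valued 1-form $\alpha$ such that
$$
\nabla_X\psi=\partial_X\psi+\alpha(X)\psi\quad\text{on }\Sigma,
\qquad
\nabla_XZ=\partial_XZ+\lambda_*(\alpha(X))Z\quad\text{on }V. \tag{1}
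$$

### Statement

A *realization* of $(E,B)$ is an isometric immersion $F:M\to\mathbb R^n$ with normal bundle $E$ and second fundamental form $B$. Precisely, $F$ comes with a bundle isometry $\Phi$ from $E$ onto its normal bundle, which carries the connection of $E$ to the normal connection and $B$ to the second fundamental form.

A realization is *positive* if $dF\oplus\Phi:V\to\mathbb R^n$ preserves orientation. Since $M$ is connected, any other realization becomes positive after composition with a reflection of $\mathbb R^n$.

**Theorem 1** (Bayard–Lawn–Roth [BLR, Theorem 1]). *Let $M$ be simply connected. Then $(E,B)$ has a realization if and only if there is $\varphi\in\Gamma(U\Sigma)$ with*
$$
\nabla_X\varphi=-\frac12\sum_{j=1}^p e_j\cdot B(X,e_j)\cdot\varphi
\qquad\text{for all }X\in TM, \tag{K}
$$
*where $(e_j)$ is an orthonormal basis of $TM$. More precisely, put*
$$
\xi_\varphi(Z)=\langle\langle Z\cdot\varphi,\varphi\rangle\rangle\qquad(Z\in V).
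$$

*(a) If $\varphi$ solves (K), then $\xi_\varphi|_{TM}$ is a closed $\mathbb R^n$-valued 1-form, and $F=\int\xi_\varphi|_{TM}$ together with $\Phi=\xi_\varphi|_E$ is a positive realization.*

*(b) Every positive realization arises in this way from exactly two solutions, $\varphi$ and $-\varphi$.*

## 2. Earlier proofs and what is new

Friedrich [F] gave the invariant spinorial representation of surfaces in $\mathbb R^3$. The theorem in all dimensions and codimensions is due to [BLR].

**The original proof.** To pass from a spinor to an immersion, [BLR] first develops a calculus for the pairing (Lemmas 2.1 and 2.2). Closedness, the metric, the second fundamental form and the normal connection are then checked by successive Clifford computations (Propositions 4.1 and 4.2).

The converse is a separate argument (Section 3 there). It constructs an induced spin structure on the normal bundle, identifies $\Sigma$ with the restricted ambient spinor bundle, and quotes the spinorial Gauss formula from Bär [B]. Matching the induced spin structure with the given one also uses the uniqueness of spin structures over a simply connected base.

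**The simplest later proofs known to me.** Bayard, Roth and Zavala Jiménez [BRZ, §3] treat metric Lie groups, which include $\mathbb R^n$. They shorten the first direction by combining the calculus of the pairing with the commutator identity (3) below. Basilio, Bayard, Lawn and Roth [BBLR, §1.3] use this method for products of space forms, and obtain the Gauss–Weingarten formulas from the Killing equation in one computation. Both papers still prove the converse with induced spin structures and the spinorial Gauss formula.

Zou [Z, §2.2] checks in local components that a solution of the Killing equation rotates a fixed frame into one satisfying Cartan's moving frame equations.

**What is new.** The contribution is the proof. We regard $\varphi\mapsto\xi_\varphi$ as a covering map, defined from the given spin structures before any immersion exists. We then show that (K) is *equivalent* to the Gauss–Weingarten formulas for $\xi_\varphi$. This one lemma gives both directions, so the separate machinery for the converse disappears.

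| Step | [BLR], [BRZ], [BBLR] | This paper |
|---|---|---|
| $\xi_\varphi$ is isometric | Clifford computation | it is $\lambda(g)^{-1}$ |
| Derivative of $\xi_\varphi$ | symmetry, adjointness and Leibniz rules for the pairing | chain rule for $\lambda$ |
| A spinor from an immersion | induced spin structure and identification of spinor bundles | lift through a covering |
| That spinor solves (K) | spinorial Gauss formula, quoted | the same lemma, read backwards |

Besides (S) and the definitions, we use two standard properties of a simply connected manifold: closed 1-forms on it are exact, and maps from it lift through coverings. We use neither curvature nor the fundamental theorem of submanifolds.

The individual ingredients are classical. The integration step is the last step in the usual proof of the fundamental theorem [DT, Ch. 1]. Up to normalization, the bivector $\beta$ below is the shape tensor of geometric algebra, where it is interpreted as an angular velocity; see [Za].

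## 3. Proof of Theorem 1

### The Gauss–Weingarten formulas

Define $B^*:TM\times E\to TM$ by $\langle B^*(X,N),Y\rangle=\langle B(X,Y),N\rangle$, and put
$$
S_X(Y+N)=B(X,Y)-B^*(X,N)\qquad (Y\in TM,\ N\in E).
$$
Let $F$ be an isometric immersion and $\Phi$ a bundle isometry from $E$ onto its normal bundle. Then $(F,\Phi)$ is a realization if and only if $\xi=dF\oplus\Phi$ satisfies
$$
\partial_X(\xi Z)=\xi(\nabla_XZ+S_XZ)\qquad\text{for all }X\in TM,\ Z\in\Gamma(V). \tag{GW}
$$

Indeed, take $Z=Y\in\Gamma(TM)$ and $Z=N\in\Gamma(E)$ in turn. The normal components of (GW) say exactly that $\Phi B$ is the second fundamental form and that $\Phi$ preserves connections. The tangential component for $Y$ holds for every isometric immersion, by uniqueness of the Levi-Civita connection. The tangential component for $N$ follows from the equation for $Y$ by differentiating $\langle\xi Y,\xi N\rangle=0$.

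### The covering

Let $P\to M$ be the bundle whose fibre at $x$ consists of the orientation-preserving linear isometries $V_x\to\mathbb R^n$. Equation (GW) makes sense for any section $\xi$ of $P$.

If $\varphi\in U\Sigma$ is represented in a spin frame by $g\in\mathrm{Spin}(n)$, then $\xi_\varphi(Z)=\tau(g)Zg=g^{-1}Zg$. In that frame, therefore,
$$
\xi_\varphi=\lambda(g)^{-1}. \tag{2}
$$
By (S), the map $\varphi\mapsto\xi_\varphi$ is a two-sheeted covering $U\Sigma\to P$ over $M$, with fibres $\{\varphi,-\varphi\}$.

**Lemma.** *A section $\varphi$ of $U\Sigma$ satisfies (K) if and only if $\xi=\xi_\varphi$ satisfies (GW).*

*Proof.* Fix $X\in TM$ and work in a spin frame. Put $\beta=\frac12\sum_je_jB(X,e_j)$. This lies in $\mathfrak{spin}(n)$ because $e_j\perp B(X,e_j)$. For any vectors $v,w,z$,
$$
vwz-zvw=v(wz+zw)-(vz+zv)w=2\langle v,z\rangle w-2\langle w,z\rangle v .
$$
Taking $v=e_j$ and $w=B(X,e_j)$ and summing over $j$ gives
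$$
\lambda_*(\beta)=S_X. \tag{3}
$$

Let $g$ represent $\varphi$, and put $\gamma=(\partial_Xg)g^{-1}\in\mathfrak{spin}(n)$. Since $\lambda$ is a homomorphism, the chain rule gives $\partial_X\lambda(g)=\lambda_*(\gamma)\lambda(g)$. Hence $\partial_X\xi=-\xi\,\lambda_*(\gamma)$ by (2). With $\theta=\gamma+\alpha(X)\in\mathfrak{spin}(n)$, formulas (1) now give
$$
\nabla_X\varphi=\theta g,
\qquad
\partial_X(\xi Z)=\xi\bigl(\nabla_XZ-\lambda_*(\theta)Z\bigr).
$$
Since $g$ and $\xi$ are invertible, (K) says that $\theta=-\beta$, and (GW) says that $\lambda_*(\theta)=-S_X$. These are equivalent by (3) and the injectivity of $\lambda_*$. ∎

### Proof of (a): integrate

Let $\varphi$ solve (K). By the Lemma, the section $\xi=\xi_\varphi$ of $P$ satisfies (GW). For vector fields $X,Y$ on $M$,
$$
d(\xi|_{TM})(X,Y)=\xi\bigl(\nabla_XY-\nabla_YX-[X,Y]+B(X,Y)-B(Y,X)\bigr)=0 .
$$
As $M$ is simply connected, $\xi|_{TM}=dF$ for some $F:M\to\mathbb R^n$. Since $\xi$ is an orientation-preserving isometry on each fibre, $F$ is an isometric immersion and $\xi|_E$ is an isometry onto its normal bundle. By (GW), they form a positive realization.

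### Proof of (b): lift

Let $(F,\Phi)$ be a positive realization. Then $\xi=dF\oplus\Phi$ is a section of $P$ satisfying (GW). As $M$ is simply connected, $\xi:M\to P$ has exactly two smooth lifts $\pm\varphi$ through the covering $U\Sigma\to P$. They are sections because the covering commutes with the projections to $M$. By the Lemma they solve (K), and $dF=\xi_\varphi|_{TM}$ and $\Phi=\xi_\varphi|_E$ by construction.

A realization exists if and only if a positive one does, so (a) and (b) prove Theorem 1. ∎

## 4. Two remarks

**The inputs of the earlier converse are now consequences.** Let $\varphi$ be the spinor of a positive realization. The algebra $Cl_n$ acts on $\Sigma$ by right multiplication, and every section of $\Sigma$ is uniquely $\psi=\varphi f$ with $f:M\to Cl_n$. This trivializes $\Sigma$. By (1) and (K),
$$
\varphi\,\partial_Xf=\nabla_X\psi+\frac12\sum_je_j\cdot B(X,e_j)\cdot\psi ,
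$$
which is the spinorial Gauss formula used in [BLR].

**Simple connectivity is used once in each direction, and cannot be dropped from either.** Take $M=\mathbb R/2\pi\mathbb Z$, let $E$ be the trivial line bundle, and use the product spin structures. Let $e_1,e_2$ be the positive unit sections of $TM$ and $E$.

- If $B=0$, then $\varphi=1$ solves (K). There is no realization, because the plane has no closed geodesic.
- If $B(e_1,e_1)=e_2$, the unit circle is a realization. The local solutions of (K) are $\exp(-te_1e_2/2)\,g_0$, and they change sign after one turn.

## 5. The sphere and hyperbolic space

The Lemma also proves the versions for the other space forms [BLR, Theorems 3 and 4].

Let $\kappa=\pm1$, and let $W=\mathbb R^n\oplus\mathbb R\varepsilon$ be an orthogonal sum with $\langle\varepsilon,\varepsilon\rangle=\kappa$. Let $\mathbb M_\kappa$ be the component of $\{x\in W:\langle x,x\rangle=\kappa\}$ containing $\varepsilon$. Thus $\mathbb M_1=S^n$ and $\mathbb M_{-1}=\mathbb H^n$. Realizations in $\mathbb M_\kappa$ are defined as in Section 1.

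The facts (S) hold for $G=\{g\in\mathrm{Spin}(W):\tau(g)g=1\}$, which doubly covers the identity component $\mathrm{SO}_0(W)$. In this section we put
$$
\Sigma=\tilde Q\times_\rho Cl(W),\qquad U\Sigma=\tilde Q\times_\rho G .
$$
The vector $\varepsilon$ defines a parallel section $\nu$ of the associated bundle $V\oplus\mathbb R\nu$ with fibre $W$.

**Theorem 2.** *If $\varphi\in\Gamma(U\Sigma)$ satisfies*
$$
\nabla_X\varphi=-\frac12\sum_{j=1}^pe_j\cdot B(X,e_j)\cdot\varphi+\frac\kappa2\,X\cdot\nu\cdot\varphi
\qquad\text{for all }X\in TM, \tag{4}
$$
*then $F=\langle\langle\nu\cdot\varphi,\varphi\rangle\rangle$ and $\Phi=\xi_\varphi|_E$ realize $(E,B)$ in $\mathbb M_\kappa$. If $M$ is simply connected, every realization in $\mathbb M_\kappa$ arises in this way, after a reflection if necessary.*

*Proof.* Equation (4) is (K) for the data
$$
E'=E\oplus\mathbb R\nu,\qquad B'(X,Y)=B(X,Y)-\kappa\langle X,Y\rangle\nu .
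$$
Let $P$ now be the bundle of isometries $V_x\oplus\mathbb R\nu\to W$ that lie in $\mathrm{SO}_0(W)$ when written in a spin frame. Formula (2) and the Lemma use only (S) and (1), and not the positivity of the metric on the normal bundle. So $U\Sigma\to P$ is a double covering, and (4) is equivalent to (GW) for $\xi=\xi_\varphi$ and $(E',B')$. Written out, this is
$$
\partial_X(\xi\nu)=\xi X,\qquad
\partial_X(\xi Z)=\xi(\nabla_XZ+S_XZ)-\kappa\langle X,Z\rangle\,\xi\nu
\quad (Z\in\Gamma(V)). \tag{5}
$$

For any section $\xi$ of $P$, the map $F=\xi\nu$ takes values in $\mathbb M_\kappa$, and $\xi$ maps $V$ isometrically onto $F^\perp=T_F\mathbb M_\kappa$. For a field $U$ along $F$ tangent to $\mathbb M_\kappa$, the Levi-Civita connection $\bar\nabla$ of $\mathbb M_\kappa$ satisfies
$$
\partial_XU=\bar\nabla_XU-\kappa\langle dF(X),U\rangle F .
$$
Hence (5) says that $dF=\xi|_{TM}$ and $\bar\nabla_X(\xi Z)=\xi(\nabla_XZ+S_XZ)$. As in Section 3, these conditions hold exactly when $(F,\xi|_E)$ is a realization in $\mathbb M_\kappa$ with $dF=\xi|_{TM}$. This proves the first assertion.

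Conversely, given a realization $(F,\Phi)$, put
$$
\xi(Y+N+t\nu)=dF(Y)+\Phi(N)+tF .
$$
This is a fibrewise isometry sending $\nu$ into $\mathbb M_\kappa$. After a reflection of the factor $\mathbb R^n$ if necessary, it also preserves orientation, so it is a section of $P$. It satisfies (5) by the preceding paragraph. If $M$ is simply connected, it lifts to a section of $U\Sigma$, which solves (4) by the Lemma. ∎
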